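\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}

\title{Minimum Total Number of Cliques in Graphs with Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Erd\H os from 1962 asks how few cliques a graph of order $n$ can have if its independence number is less than $l$. We count cliques of all sizes together and show that the minimum is
$\exp\big(\Theta\big(n^{1/(l-1)}(\log n)^{2-2/(l-1)}\big)\big)$.
The implied constants are absolute, and $l$ may be as large as a constant multiple of $\log n/\log\log n$. The case $l=3$ is a theorem of Cooper, Dutta and Mubayi.
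\end{abstract}

\section{Introduction}

We start with the terminology. A \emph{clique} of a graph $G$ is a set of pairwise adjacent vertices, and an \emph{independent set} is a set of pairwise non-adjacent ones. The empty set counts as both. Their largest sizes are denoted by $\omega(G)$ and $\alpha(G)$, and $v(G)$ is the number of vertices. Logarithms are natural.

Among all graphs $G$ with $v(G)=n$ and $\alpha(G)<l$, let $f(n,k,l)$ be the least number of cliques of size $k$, and let $F(n,l)$ be the least total number of cliques. Put
$$
c_{k,l}=\lim_{n\to\infty} f(n,k,l)\Big/\binom nk .
$$

The function $f$ goes back to Erd\H os~\cite{E}, who suggested that a union of $l-1$ disjoint cliques might be optimal. Nikiforov~\cite{N} showed that this fails for all but finitely many pairs with $k,l\ge3$. Using flag algebras, Pikhurko and Vaughan~\cite{PV} found $c_{3,l}$ for $4\le l\le7$ and $c_{k,3}$ for $4\le k\le7$. Two of these cases were settled independently by Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS}, and Bodn\'ar and Pikhurko~\cite{BP} recently added $c_{8,3}$.

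In these results $k$ is fixed. Most cliques of $G$, however, have a size that grows with $n$, and this ties the function $F$ to Ramsey numbers. Cooper and Mubayi~\cite{CM} asked for the order of $\log F(n,3)$, and Cooper, Dutta and Mubayi~\cite{CDM} proved that it is $\sqrt n\log n$. The constant in the lower bound was then improved by Davies, Jenssen, Perkins and Roberts~\cite{DJPR}.

The corresponding Ramsey problem is open for every $l\ge5$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that $R(k,l)=O_l(k^{l-1}/(\log k)^{l-2})$, and Brada\v c~\cite{B} matched the power of $k$ with graphs built from flags in a projective space. The gap is now a factor of order $(\log\log k)^{l-2}$, and flag graphs over prime fields cannot close it; see Wang~\cite{W} and the references there. Ma and Yang~\cite{MY} conjecture that the upper bound is not tight when $l$ is large.

We show that the total number of cliques has no such gap. Flag graphs are optimal for it up to an absolute constant in the exponent, even when $l$ grows with $n$. Throughout, we write $r=l-1$ and
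$$
\Phi(n,r)=n^{1/r}(\log n)^{2-2/r}.
$$

\begin{theorem}[Asymptotic Result]\label{th:main}
There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ and $2\le r\le \log n/(200\log\log n)$, we have
$$
10^{-5}\,\Phi(n,r)\ \le\ \log F(n,r+1)\ \le\ 1500\,\Phi(n,r).
$$
The upper bound holds for all $2\le r\le\log n$.
\end{theorem}

The two inequalities follow from the next two theorems, which may be of separate use.

\begin{theorem}[Construction]\label{th:upper}
For every prime power $q$, every $r\ge2$ and every $n$, there is a random graph of order $n$ whose independence number is always at most $r$ and in which, for every $k$, each $k$-set is a clique with probability at most
\begin{equation}\label{eq:prob}
\big(25\,r\,2^r q^{1-r}\big)^k\exp\big(17r^2q\log^2q\big).
\end{equation}
\end{theorem}

\begin{theorem}[Graphs with Few Cliques]\label{th:lower}
There is an absolute constant $B_0$ with the following property. Let $r\ge2$ and $B\ge\max\{B_0,r^{200}\}$. If a graph $G$ with $\alpha(G)\le r$ has at most $e^{B/2}$ cliques, then
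$$
v(G)\le \frac{B}{((r-1)!)^2}\left(\frac{4000B}{\log^2B}\right)^{r-1}.
$$
\end{theorem}

Theorem~\ref{th:upper} also gives a uniform bound for the original function of Erd\H os. Namely, there is an absolute constant $C$ such that
\begin{equation}\label{eq:ckl}
c_{k,l}\le\left(\frac{C\,l\log^2(k/l)}{k}\right)^{(l-2)k}\qquad\text{for all } l\ge3 \text{ and } k\ge2l.
\end{equation}

Let us separate what is new from what is borrowed. The graph in Theorem~\ref{th:upper} is that of Brada\v c. His count, which builds on the method of Alon and R\"odl~\cite{AR}, gives~\eqref{eq:prob} for fixed $r$, with unspecified functions of $r$ in place of $25r2^r$ and $17r^2$. Similarly, for fixed $r$, known bounds on independence numbers and the sampling idea of~\cite{CDM} give a lower bound with a constant depending on $r$. Thus the order of magnitude for a fixed $l\ge4$, which we have not found stated, is within reach of existing tools. Our main contribution is to obtain the dependence on $r$ on both sides.

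This takes two ideas. For Theorem~\ref{th:upper}, we show that a step of the count with $q^j$ times the usual number of choices decreases $j$ different potentials at once. For Theorem~\ref{th:lower}, we show that a graph with small clique and independence numbers has few large complete bipartite subgraphs, so that mild random sampling makes its neighbourhoods sparse. The factor $((r-1)!)^{-2}$ is a counting analogue of the factorial saving that Ma and Yang~\cite{MY} obtained, by a different method, for $R(k,l)$ with $l$ fixed.

These results fall short of a solution to Erd\H os' problem itself. They give no new exact value of $c_{k,l}$, and they do not determine the order of $R(k,l)$.

\section{Notation}

From now on we pass to complements. Let $i(G)$ be the number of independent sets of $G$. Then $F(n,r+1)$ is the minimum of $i(G)$ over graphs with $v(G)=n$ and $\omega(G)\le r$.

We write $G[X]$ for the subgraph induced by $X$ and $\Gamma(x)$ for the neighbourhood of a vertex $x$. Also, $\Gamma(X)=\bigcap_{x\in X}\Gamma(x)$. Copies of the complete bipartite graph $K_{t,t}$ need not be induced.

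We use two classical bounds. Erd\H os and Szekeres~\cite{ES} proved that a graph with $\omega(G)\le a$ has fewer than $\binom{a+\alpha(G)}{a}$ vertices. In particular,
\begin{equation}\label{eq:ES}
v(G)\le B^a\qquad\text{if }\omega(G)\le a\text{ and }\alpha(G)+1\le B.
\end{equation}
By the theorem of K\H ov\'ari, S\'os and Tur\'an~\cite{KST}, a $K_{t,t}$-free graph on $m$ vertices has at most
\begin{equation}\label{eq:KST}
m^{2-1/t}+tm/2
\end{equation}
edges.

The \emph{hard-core distribution} with fugacity $\lambda>0$ picks an independent set $I$ with probability proportional to $\lambda^{|I|}$. The mean of $|I|$ is non-decreasing in $\lambda$, since its derivative with respect to $\log\lambda$ is the variance of $|I|$.

\section{Lower Bound in Theorem~\ref{th:main}}

\subsection{Counting Complete Bipartite Subgraphs}

By~\eqref{eq:ES}, the graph in the next lemma has at most $B^w$ vertices, so it trivially has at most $B^{2wt}$ copies of $K_{t,t}$. When $t$ is much larger than $w$, the lemma nearly halves this exponent.

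\begin{lemma}\label{lm:biclique}
Let $w,t\ge1$. If $\omega(G)\le w$ and $\alpha(G)+1\le B$, then $G$ has at most $wB^{w^2+wt}$ copies of $K_{t,t}$.
\end{lemma}

\begin{proof}
Take a copy with parts $X$ and $Y$. Let $Q$ be a largest clique in $\Gamma(X)$ and put $a=|Q|$, so that $1\le a\le w$. We count the copies with a given $a$, using~\eqref{eq:ES} three times.

First, there are at most $v(G)^a\le B^{w^2}$ choices for $Q$. Next, $X$ lies in $\Gamma(Q)$, which induces a graph with clique number at most $w-a$. This leaves at most $B^{(w-a)t}$ choices for $X$. Finally, $Y$ lies in $\Gamma(X)$, which induces a graph with clique number $a$. This leaves at most $B^{at}$ choices for $Y$. Multiplying these bounds and summing over $a$ proves the lemma.
\end{proof}

\subsection{Graphs with Sparse Neighbourhoods}

The following lemma is an instance of the local occupancy method of~\cite{DJPR,DKPS}; see also Davies and Tan~\cite{DT} for neighbourhoods with few copies of $K_{t,t}$. We include a proof because we need absolute constants.

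\begin{lemma}\label{lm:local}
Let $D>1$ and let $G$ have maximum degree at most $D$. Suppose that every set of $m\ge\sqrt D$ vertices contained in a neighbourhood spans at most $m^2/\log D$ edges. Then
$$
\alpha(G)\ge \frac{v(G)\log D}{64D}.
$$
\end{lemma}

\begin{proof}
Put $y=\frac14\log D$ and $\lambda=y/\sqrt D\le1$. Let $I$ have the hard-core distribution on $G$ with fugacity $\lambda$. We show that every vertex $x$ satisfies
\begin{equation}\label{eq:local}
D\,\Prob(x\in I)+\E\,|I\cap\Gamma(x)|\ge y/8.
\end{equation}
Summing over $x$ then gives $2D\,\E|I|\ge v(G)y/8$, which implies the lemma.

Condition on $J=I\setminus(\Gamma(x)\cup\{x\})$. It is enough to prove~\eqref{eq:local} for each value of $J$. Let $U$ consist of the neighbours of $x$ that have no neighbour in $J$, and let $m=|U|$. The set $I\setminus J$ has the hard-core distribution on $G[U\cup\{x\}]$. Its normalising constant is $\lambda+Z$, where $Z\ge1$ is the normalising constant for $G[U]$.

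If $m<\sqrt D$, then $Z\le e^{\lambda m}\le D^{1/4}$. Hence
$$
D\,\Prob(x\in I)=\frac{D\lambda}{\lambda+Z}\ge\frac{D\lambda}{2D^{1/4}}\ge\frac y2.
$$

Now let $m\ge\sqrt D$ and put $\mu=y/m\le\lambda$. Consider the hard-core distribution on $G[U]$ with fugacity $\mu$. Each vertex is chosen with probability at most $\mu$. Given that none of its neighbours is chosen, it is chosen with probability $\mu/(1+\mu)$. So a vertex of degree $s$ in $G[U]$ is chosen with probability at least $(1-\mu s)\mu/(1+\mu)$. As $U$ spans at most $m^2/(4y)$ edges, the chosen set has mean size at least
$$
\frac{\mu}{1+\mu}\left(m-\frac{2\mu m^2}{4y}\right)=\frac{y}{2(1+\mu)}\ge\frac y4.
$$
By monotonicity, the same bound holds at fugacity $\lambda$. Since $\Prob(x\notin I)=Z/(\lambda+Z)\ge1/2$, we obtain $\E\,|I\cap\Gamma(x)|\ge y/8$.
\end{proof}

\subsection{Sampling}

\begin{lemma}\label{lm:step}
Let $B$ be larger than a suitable absolute constant, let $w$ be an integer with $1\le w\le B^{1/200}$, and let $B^{0.9w}\le d\le B^w$. If $G$ has maximum degree at most $d$, $\omega(G)\le w+1$ and $\alpha(G)+1\le B$, then
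$$
\log i(G)\ge\frac{v(G)}{d}\cdot\frac{(w\log B)^2}{4000}.
$$
\end{lemma}

\begin{proof}
Put
$$
M=B^w,\qquad t=20w,\qquad \pi=M^{-0.6},\qquad D=4\pi d.
$$
Note that $M^{0.3}\le D\le M$. Form $S$ by keeping each vertex independently with probability $\pi$. Let $S'$ consist of those $x\in S$ for which $\Gamma(x)\cap S$ has at most $D$ vertices and spans no $K_{t,t}$.

By Lemma~\ref{lm:biclique}, the graph $G[\Gamma(x)]$ has at most $wM^{w+t}\le M^{1.1t}$ copies of $K_{t,t}$. The probability that one of them lies in $S$ is at most $M^{1.1t}\pi^{2t}=M^{-0.1t}\le1/4$. By Markov's inequality, $|\Gamma(x)\cap S|>D$ also has probability at most $1/4$. The set $\Gamma(x)\cap S$ is independent of the event $x\in S$, so $\E|S'|\ge\pi v(G)/2$.

Let us check that Lemma~\ref{lm:local} applies to $G[S']$. If $m\ge\sqrt D\ge M^{0.15}$, then
$$
\left(m^{-1/t}+\frac{t}{2m}\right)\log D\le\big(B^{-0.0075}+10wB^{-0.15}\big)\,w\log B\le1,
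$$
because $w\le B^{0.005}$ and $B$ is large. Thus~\eqref{eq:KST} gives the required bound on the number of edges. It follows that
\begin{equation}\label{eq:alphaS}
\E\,\alpha(G[S])\ge\frac{\pi v(G)}2\cdot\frac{\log D}{64D}\ge\frac{0.3}{512}\cdot\frac{v(G)}d\log M.
\end{equation}

On the other hand, summing over the independent sets $I$ of $G$, we have
$$
i(G)=\E\sum_{I\subseteq S}\pi^{-|I|}\ \ge\ \E\,\pi^{-\alpha(G[S])}.
$$
By Jensen's inequality, $\log i(G)\ge0.6\log M\cdot\E\,\alpha(G[S])$. Together with~\eqref{eq:alphaS}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

In terms of complements, we are given $G$ with $\omega(G)\le r$ and $\log i(G)\le B/2$. Since $2^{\alpha(G)}\le i(G)$ and $B$ is large, we have $\alpha(G)+1\le B$. Define
$$
d_1=B,\qquad d_{w+1}=d_w\cdot\frac{4000B}{(w\log B)^2}\quad\text{for }1\le w<r.
$$
Each ratio $d_{w+1}/d_w$ lies between $B^{0.9}$ and $B$, as $r\le B^{1/200}$ and $B\ge B_0$. Hence $B^{0.9w}\le d_w\le B^w$ for every $w\le r$.

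\begin{claim}\label{cl:ind}
For $1\le w\le r$, every induced subgraph $H$ of $G$ with $\omega(H)\le w$ has at most $d_w$ vertices.
\end{claim}

\begin{proof}[Proof of Claim]
The case $w=1$ holds because $\alpha(G)\le B$. Suppose that the claim holds for some $w<r$, and let $\omega(H)\le w+1$. Every neighbourhood in $H$ has clique number at most $w$, so $H$ has maximum degree at most $d_w$. If $v(H)>d_{w+1}$, then Lemma~\ref{lm:step} gives $\log i(H)>B$. This is impossible, since $i(H)\le i(G)$.
\end{proof}

The case $w=r$ of the claim says that $v(G)\le d_r$, which is Theorem~\ref{th:lower}.\qed

\subsection{Deriving the Lower Bound}

Let $n$ and $r$ be as in Theorem~\ref{th:main}, and let $G$ have $n$ vertices and $\omega(G)\le r$. Put $B=2\log i(G)\ge2\log n$. As above, $\alpha(G)+1\le B$, so~\eqref{eq:ES} gives
$$
B\ge n^{1/r}\ge(\log n)^{200}\ge\max\{B_0,r^{200}\}.
$$
We may therefore apply Theorem~\ref{th:lower} to the complement of $G$. Using $(r-1)!\ge(r/e)^{r-1}$ and $r\log B\ge\log n$, we get
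$$
n\le B^r\left(\frac{4000e^2}{(r\log B)^2}\right)^{r-1}\le B^r\left(\frac{4000e^2}{\log^2n}\right)^{r-1}.
$$
Thus $\log i(G)=B/2\ge\Phi(n,r)/(8000e^2)\ge10^{-5}\,\Phi(n,r)$.

\section{Upper Bound in Theorem~\ref{th:main}}

\subsection{The Flag Graph}

\emph{Points} and \emph{hyperplanes} are the subspaces of $\F_q^{r+1}$ of dimension $1$ and $r$ respectively. All dimensions are those of vector spaces. Let $\theta_j=1+q+\dots+q^j$, so that $q^j\le\theta_j\le2q^j$. For $1\le a\le r$, a subspace of dimension $a$ contains $\theta_{a-1}$ points and lies in $\theta_{r-a}$ hyperplanes. We write $x\in W$ when the point $x$ lies in the subspace $W$. A \emph{flag} is a pair $(x,H)$ consisting of a point and a hyperplane with $x\in H$. There are $\theta_r\theta_{r-1}\ge q^{2r-1}$ flags.

Following~\cite{B}, choose flags $(x_1,H_1),\dots,(x_n,H_n)$ independently and uniformly. Let $G$ be the graph on $\{1,\dots,n\}$ in which $i<j$ are adjacent when
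$$
x_i\in H_j\quad\text{and}\quad x_j\notin H_i.
$$
Suppose that $i_1<\dots<i_s$ form a clique. For $h<s$, the hyperplane $H_{i_h}$ contains $x_{i_1},\dots,x_{i_h}$ but not $x_{i_{h+1}}$. So the $s$ points are linearly independent. They all lie in $H_{i_s}$, and hence $\omega(G)\le r$.

Call a sequence of flags \emph{consistent} if $x_i\in H_j$ implies $x_j\in H_i$ whenever $i<j$. A set of vertices is independent in $G$ exactly when its flags, taken in order, are consistent. Thus Theorem~\ref{th:upper} follows from the next lemma, on taking the complement of $G$.

\begin{lemma}\label{lm:count}
For every $k\ge0$, the number of consistent sequences of $k$ flags is at most
$\big(25\,r\,2^rq^r\big)^k\exp\big(17r^2q\log^2q\big)$.
\end{lemma}

We need one standard estimate. The incidence matrix $A$ of points and hyperplanes satisfies $A^TA=q^{r-1}I+\theta_{r-2}J$, where $I$ is the identity matrix and $J$ is the all-ones matrix. Let $\mu$ be a probability distribution on hyperplanes, and let $\mu[x]$ be the total mass of those containing $x$. Applying $A$ to the difference between $\mu$ and the uniform distribution, we obtain
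\begin{equation}\label{eq:var}
\sum_x\left(\mu[x]-\frac{\theta_{r-1}}{\theta_r}\right)^2\le q^{r-1}\sum_H\mu(H)^2\le q^{r-1}\max_H\mu(H).
\end{equation}

\subsection{Proof of Lemma~\ref{lm:count}}

We build the sequence one flag at a time. Given a consistent sequence $(x_1,H_1),\dots,(x_m,H_m)$, define for every hyperplane $H$
$$
W(H)=H\cap\bigcap_{i\,:\,x_i\in H}H_i\qquad\text{and}\qquad w(H)=\dim W(H).
$$
Appending a flag $(x,K)$ preserves consistency if and only if $x\in W(K)$. Call such a flag \emph{available}. When it is appended, $w(H)$ drops by one if $x\in H$ and $W(H)\not\subseteq K$, and it stays the same otherwise.

For $1\le a\le r$, define the potential
$$
\Psi_a=\sum_{H\,:\,w(H)\ge a}2^{w(H)-a}.
$$
This is a non-negative integer which never increases as flags are appended. If $\Psi_a>0$, let $\mu_a$ be the probability distribution on hyperplanes whose masses are proportional to the terms of this sum. In that case, call a point $x$ \emph{$a$-poor} if $\mu_a[x]<1/(2q)$, and call a hyperplane $K$ \emph{$a$-heavy} if
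$$
\mu_a\{H: W(H)\subseteq K\}>\frac1{4q}.
$$

\begin{claim}\label{cl:three}
Suppose that $\Psi_a>0$. Then the following hold.
\begin{enumerate}
\item At most $9\cdot2^rq^r$ flags $(x,K)$ are such that $x$ is $a$-poor and $w(K)\ge a$.
\item At most $8q^{r+1-a}$ hyperplanes are $a$-heavy.
\item If $(x,K)$ is available, $x$ is not $a$-poor and $K$ is not $a$-heavy, then appending $(x,K)$ multiplies $\Psi_a$ by at most $1-1/(8q)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
We have $\theta_{r-1}/\theta_r\ge1/(q+1)\ge2/(3q)$. So each $a$-poor point contributes at least $1/(36q^2)$ to the left-hand side of~\eqref{eq:var} with $\mu=\mu_a$. No hyperplane has mass larger than $2^{r-1}/\Psi_a$, and hence there are at most $18\cdot2^rq^{r+1}/\Psi_a$ such points. Every term of $\Psi_a$ is at least $1$, so each of these points lies in at most $\Psi_a/(2q)$ hyperplanes $K$ with $w(K)\ge a$. This gives Part~1.

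If $w(H)\ge a$, then $W(H)$ lies in at most $2q^{r-a}$ hyperplanes. Therefore the sum of $\mu_a\{H:W(H)\subseteq K\}$ over all $K$ is at most $2q^{r-a}$, which gives Part~2.

In Part~3, the hyperplanes $H$ with $x\in H$ and $W(H)\not\subseteq K$ have mass at least $1/(2q)-1/(4q)=1/(4q)$. The term of each of them in $\Psi_a$ is halved or disappears.
\end{proof}

We now give a \emph{cost} to every available flag $(x,K)$. Let $b=w(K)\ge1$. Note that $\Psi_1,\dots,\Psi_b$ are positive, because $K$ contributes to each of them.
\begin{itemize}
\item If $x$ is $a$-poor for some $a\le b$, the flag has cost $0$.
\item Otherwise, let $a$ be the largest index in $\{1,\dots,b\}$ for which $K$ is $a$-heavy, with $a=0$ if there is none. The flag has cost $b-a$.
\end{itemize}
The cost of a consistent sequence is the sum of the costs of its flags, each computed at the moment when it is appended.

\begin{claim}\label{cl:sum}
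After any consistent sequence, the sum of $q^{-\mathrm{cost}}$ over all available flags is at most $25\,r\,2^rq^r$.
\end{claim}

\begin{proof}[Proof of Claim]
By Part~1 of Claim~\ref{cl:three}, flags of the first kind contribute at most $9r2^rq^r$. For the second kind, fix $a$ and $b$. There are at most $8q^{r+1-a}$ choices for $K$. (This is Part~2 if $a\ge1$, and it is trivial if $a=0$.) Given $K$, there are at most $2q^{b-1}$ choices for $x\in W(K)$. So there are at most $16q^{r+b-a}$ such flags, and together they contribute at most $16q^r$. The number of pairs $(a,b)$ is at most $r(r+1)\le r2^r$.
\end{proof}

\begin{claim}\label{cl:total}
Every consistent sequence has cost at most $17r^2q\log q$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that a flag of cost $b-a>0$ is appended. By Part~3 of Claim~\ref{cl:three}, each of the $b-a$ positive integers $\Psi_{a+1},\dots,\Psi_b$ is multiplied by at most $1-1/(8q)$. For the empty sequence, every potential is at most $2^{r-1}\theta_r\le q^{2r}$. So a given potential can be decreased in this way at most $1+16rq\log q\le17rq\log q$ times. There are $r$ potentials.
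\end{proof}

By Claim~\ref{cl:sum} and induction on $k$, the sum of $q^{-\mathrm{cost}}$ over all consistent sequences of length $k$ is at most $(25r2^rq^r)^k$. By Claim~\ref{cl:total}, each term of this sum is at least $\exp(-17r^2q\log^2q)$. This proves Lemma~\ref{lm:count}, and with it Theorem~\ref{th:upper}.\qed

\subsection{Deriving the Upper Bounds}

Multiplying~\eqref{eq:prob} by $\binom nk\le n^k/k!$ and summing over $k$, we see that
\begin{equation}\label{eq:F}
\log F(n,r+1)\le17r^2q\log^2q+25\,r\,2^rnq^{1-r}.
\end{equation}
Let $2\le r\le\log n$ and put $u=(n/\log^2n)^{1/r}\ge1$, so that $\Phi(n,r)=u\log^2n$. By Bertrand's postulate, there is a prime $q$ with $4u\le q\le8u$. Then
$$
r\log q\le r\log8+\log n\le3.1\log n
$$
and
$$
25\,r\,2^rnq^{-r}\le25\,r\,2^{-r}\log^2n\le13\log^2n.
$$
So the right-hand side of~\eqref{eq:F} is at most $177q\log^2n\le1500\,\Phi(n,r)$. This completes the proof of Theorem~\ref{th:main}.

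It remains to prove~\eqref{eq:ckl}. Put $z=k/l\ge2$ and $h=z/\log^2z>1$, and take a prime $q$ with $h\le q\le2h$. As $q\le z^4$, we have $17r^2q\log^2q\le544r^2z\le544rk$. Theorem~\ref{th:upper} gives
$$
c_{k,l}\le\big(25\,r\,2^re^{544r}h^{1-r}\big)^k.
$$
Since $r\le2(r-1)$, this is at most $(C/h)^{(r-1)k}$ for an absolute constant $C$.

\section{Concluding Remarks}

We made no attempt to optimise the constants. The restriction on $r$ in the lower bound comes from Lemma~\ref{lm:step}, where large subsets of a neighbourhood must have density $O(1/\log D)$. Excluding $K_{t,t}$ no longer guarantees this when $r$ is close to $\log n$. We expect that the restriction is only a feature of the proof.

\begin{conjecture}
There is an absolute constant $c>0$ such that $\log F(n,r+1)\ge c\,\Phi(n,r)$ for all $2\le r\le\log n$.
\end{conjecture}

It would also be interesting to know whether $\log^2(k/l)$ can be replaced by $\log(k/l)$ in~\eqref{eq:ckl}. By a first moment argument, such a bound for a fixed $l$ would give $R(k,l)=\Omega(k^{l-1}/(\log k)^{l-2})$. If the conjecture of Ma and Yang is true, this improvement is therefore impossible for large $l$.

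\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{BP} L.~Bodn\'ar and O.~Pikhurko, On problems of Erd\H os and Baumann--Briggs on minimising the density of $s$-cliques in graphs with forbidden subgraphs, arXiv:2602.17412.

\bibitem{B} D.~Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CDM} J.~Cooper, K.~Dutta and D.~Mubayi, Counting independent sets in hypergraphs, arXiv:1310.6672.

\bibitem{CM} J.~Cooper and D.~Mubayi, Counting independent sets in triangle-free graphs, arXiv:1111.3707.

\bibitem{DHMNS} S.~Das, H.~Huang, J.~Ma, H.~Naves and B.~Sudakov, A problem of Erd\H os on the minimum number of $k$-cliques, \emph{J. Combin. Theory Ser. B} 103 (2013), 344--373.

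\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, On the average size of independent sets in triangle-free graphs, arXiv:1606.01043.

\bibitem{DKPS} E.~Davies, R.~J.~Kang, F.~Pirot and J.-S.~Sereni, Graph structure via local occupancy, arXiv:2003.14361.

\bibitem{DT} E.~Davies and B.~Tan, Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy, arXiv:2611.02483.

\bibitem{E} P.~Erd\H os, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.

\bibitem{ES} P.~Erd\H os and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{KST} T.~K\H ov\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MY} J.~Ma and F.~Yang, Improved upper bounds on off-diagonal Ramsey numbers, arXiv:2612.22250.

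\bibitem{N} V.~Nikiforov, On the minimum number of $k$-cliques in graphs with restricted independence number, \emph{Combin. Probab. Comput.} 10 (2001), 361--366.

\bibitem{PV} O.~Pikhurko and E.~R.~Vaughan, Minimum number of $k$-cliques in graphs with bounded independence number, \emph{Combin. Probab. Comput.} 22 (2013), 910--934.

\bibitem{W} P.~Wang, Iterated logarithms in mixed off-diagonal Ramsey numbers, arXiv:2612.48756.

\end{thebibliography}

\end{document}
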